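# Classification of Multi-Field Integrable Lattices Related to the WKI-Type Eigenvalue Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semi-discrete higher Heisenberg ferromagnet system of Tsuchida and Wadati is extended from the sphere to an arbitrary Jordan triple system. This extension and an anisotropic form of the spherical lattice are shown to exhaust the integrable lattices $x_{n,t}=F(x_n,x_{n+1})-F(x_n,x_{n-1})$ with scalar dispersion. The number of components is arbitrary and no isotropy is assumed. When the associated Lie algebra is simple, all local symmetries are determined. A counterpart of the original Heisenberg flow is among them exactly when the triple system is Hermitian, which on the sphere $S^N$ means $N=2$.

KEYWORDS: multi-component lattice, Lax formulation, higher symmetry, Jordan triple system, Heisenberg ferromagnet equation

## §1. Introduction

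Integrable systems with many components have been studied both by constructing Lax pairs and by classifying equations with higher symmetries. Tsuchida and Wadati [1] took the first route. From the Wadati–Konno–Ichikawa (WKI) type problem $\Psi_X=i\zeta S\Psi$ they derived a third-order Heisenberg ferromagnet (HF) flow on even-dimensional spheres, and its semi-discretization

$$s_{n,t}=H(s_n,s_{n+1})-H(s_n,s_{n-1}),\qquad H(s,s')=\frac{2(s+s')}{1+\langle s,s'\rangle}-2s,\qquad \langle s,s\rangle=1, \tag{1.1}$$

together with a matrix version. They found no such extension of the original second-order flow, and asked for the reason.

Along the second route, Yamilov classified scalar Volterra-type lattices [2], Adler classified isotropic ones on the sphere [3], and Novikov and Wang treated classes of nonabelian lattices [4]. In the multi-field results, a scalar product or an associative product is prescribed in advance. Further examples are Adler's anisotropic version of (1.1) [3,5] and the Jordan-type lattices of Adler, Svinolupov and Yamilov [6], to which (1.1) is related by a difference substitution [3]. For third-order partial differential equations of geometric type, Svinolupov and Sokolov found that integrability leads to Jordan triple systems (see [7]).

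Here we prescribe no algebraic structure. We consider all smooth lattices

$$x_{n,t}=c(x_n)\bigl[H(x_n,x_{n+1})-H(x_n,x_{n-1})\bigr],\qquad x_n\in\mathbb R^N, \tag{1.2}$$

where $c\neq0$ is a scalar function, $H(x,x)=0$ and $\partial_yH(x,y)|_{y=x}=I$. These are the lattices $x_{n,t}=F(x_n,x_{n+1})-F(x_n,x_{n-1})$ whose components all have the same nonzero linear dispersion. We work near a constant state. A *symmetry* of order $m$ is a commuting flow $x_{n,\tau}=G(x_{n-l},\dots,x_{n+m})$. It is *non-degenerate* if $\partial G/\partial x_{n+m}$ at the constant state is invertible and diagonalizable over $\mathbb C$.

**Theorem 1.** *The following are equivalent for (1.2).*

1. *There is a non-degenerate symmetry of some order $m\ge2$.*
2. *There are mutually commuting non-degenerate symmetries of all orders $m\ge1$.*
3. *Up to a point transformation and a scaling of $t$, the lattice is (A) or (B) below.*

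*(A) For a Jordan triple system $V$, with Bergman operator $B$ and quasi-inverse $y^x$,*

$$x_{n,t}=B(x_n,x_n)\bigl(x_{n+1}^{\,x_n}-x_{n-1}^{\,x_n}\bigr). \tag{1.3}$$

*(B) With $H$ as in (1.1), and symmetric bilinear forms $\langle\,,\rangle$ and $K$ on $\mathbb R^{N+1}$, possibly degenerate,*

$$s_{n,t}=K(s_n,s_n)\bigl[H(s_n,s_{n+1})-H(s_n,s_{n-1})\bigr],\qquad\langle s_n,s_n\rangle=1. \tag{1.4}$$

*Non-isomorphic triple systems give inequivalent lattices (A).*

Lattice (B) is Adler's, and special cases of (A) appear in [1,3]. To our knowledge, the completeness of the list and the construction of (A) for every $V$ are new.

The paper is arranged as follows. Lax pairs and hierarchies for (A) and (B) are given in §2 and §3. In §4 we prove that there are no other cases. In §5 we find all symmetries of (A) in the simple case and take up the question about the original flow. Concluding remarks are in §6.

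## §2. Jordan Lattice

In this section we construct (1.3) and its hierarchy. Neither semisimplicity nor invertible elements are needed.

### 2.1 Preparation

A Jordan triple system is a real vector space $V$, here of dimension $N$, with a trilinear product $\{u,v,w\}=D(u,v)w$ such that

$$\{u,v,w\}=\{w,v,u\},\qquad [D(u,v),D(w,w')]=D(\{u,v,w\},w')-D(w,\{v,u,w'\}). \tag{2.1}$$

Put $Q(x)y=\frac12\{x,y,x\}$, $B(x,y)=I-D(x,y)+Q(x)Q(y)$ and $x^y=B(x,y)^{-1}(x-Q(x)y)$.

We use the following standard facts [8,9]. There is a graded Lie algebra $\mathfrak g=V^+\oplus\mathfrak g_0\oplus V^-$, where $V^\pm$ are copies of $V$ and $[[u^+,v^-],w^+]=\{u,v,w\}^+$. The subalgebra $\mathfrak g_0$ acts faithfully on $V^+\oplus V^-$. It is spanned by $[V^+,V^-]$ and an element $\xi_0$ that acts as $\pm1$ on $V^\pm$. An involution $\theta$ exchanges $u^+$ and $u^-$, and $\theta\xi_0=-\xi_0$. With $\mathfrak q=\mathfrak g_0\oplus V^-$, for small $x,y$,

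$$e^{-\mathrm{ad}\,x^-}e^{\mathrm{ad}\,y^+}\mathfrak q=e^{\mathrm{ad}\,(y^x)^+}\mathfrak q,\qquad \partial_y(y^x)=B(y,x)^{-1}. \tag{2.2}$$

### 2.2 Generalization of the spherical lattice

Let $\mathcal O$ be the adjoint orbit of $\xi_0$, and $\mathcal M\subset\mathcal O$ its orbit under the $\theta$-fixed subalgebra. Their dimensions are $2N$ and $N$. For $\xi\in\mathcal O$, let $\mathfrak g_j(\xi)$, $j=0,\pm1$, be the eigenspaces of $\mathrm{ad}\,\xi$, and let $\mathfrak q(\xi)=\mathfrak g_0(\xi)\oplus\mathfrak g_{-1}(\xi)$. For $\xi\in\mathcal M$ we have $\theta\xi=-\xi$. We identify $\mathfrak g_1(\xi)$ with $T_\xi\mathcal M$ by $\nu\mapsto[\nu+\theta\nu,\xi]=\theta\nu-\nu$.

For $\xi,\eta\in\mathcal M$ near $\xi_0$, define $H(\xi,\eta)$ as the unique small element of $\mathfrak g_1(\xi)$ with

$$e^{\mathrm{ad}\,H(\xi,\eta)}\mathfrak q(\xi)=\mathfrak q(\eta). \tag{2.3}$$

The lattice is $\xi_{n,t}=H_n^+-H_n^-$, where $H_n^\pm=H(\xi_n,\xi_{n\pm1})$.

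To obtain (1.3), introduce coordinates by $\mathfrak q(\xi)=e^{\mathrm{ad}\,x^+}\mathfrak q$ and $\mathfrak q(\eta)=e^{\mathrm{ad}\,y^+}\mathfrak q$. Applying $\theta$ gives $\mathfrak g_1(\xi)=e^{\mathrm{ad}\,x^-}V^+$. By (2.2), this subalgebra acts by translations of the variable $y^x$, and (2.3) is the translation by $y^x-x^x$. The element $\theta H\in\mathfrak q(\xi)$ does not move $x$. Hence

$$H(x,y)=B(x,x)(y^x-x^x). \tag{2.4}$$

For example, rectangular matrices with $\{u,v,w\}=-uv^Tw-wv^Tu$ give

$$x_{n,t}=(I+x_nx_n^T)\bigl[x_{n+1}(I+x_n^Tx_{n+1})^{-1}-x_{n-1}(I+x_n^Tx_{n-1})^{-1}\bigr](I+x_n^Tx_n).$$

When $\mathfrak g$ is simple and $\theta$ is a Cartan involution, $\mathcal M$ is a symmetric R-space [10]. These spaces include the spheres, the Grassmannians, the groups $U(n)$, $SO(n)$, $Sp(n)$, and six spaces attached to $E_6$ and $E_7$, among them the Cayley plane.

### 2.3 Lax formulation and higher flows

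We take the eigenvalue problem

$$\Psi_{n+1}=L_n\Psi_n,\qquad L_n=z^{\mathrm{ad}\,\xi_n}, \tag{2.5}$$

where $L_n$ multiplies $\mathfrak g_j(\xi_n)$ by $z^j$. Such operators also occur in the theory of isothermic submanifolds [11]. With $z=e^{i\zeta\epsilon}$, the continuum limit of (2.5) is of WKI type. The flows are found by the standard method of formal dressing. We write $Y^{(i)}$ for the coefficient of $z^i$ in $Y$.

We first construct a series $E_n$ with $L_nE_n=E_{n+1}$. Set

$$E_n=e^{\mathrm{ad}\,h_n}e^{z\,\mathrm{ad}\,k_n}\xi_n,\qquad h_n\in\mathfrak g_1(\xi_n)[[z]],\quad k_n\in\mathfrak g_{-1}(\xi_n)[[z]].$$

The requirement reads

$$e^{z\,\mathrm{ad}\,h_n}e^{\mathrm{ad}\,k_n}\xi_n=e^{\mathrm{ad}\,h_{n+1}}e^{z\,\mathrm{ad}\,k_{n+1}}\xi_{n+1}. \tag{2.6}$$

Both sides lie in $\mathcal O$. At the constant state, the derivative of their difference in $(k_n,h_{n+1})$ is the isomorphism $(k,h)\mapsto k+h$ onto $T_{\xi_0}\mathcal O$. The implicit function theorem therefore expresses $(k_n,h_{n+1})$ through $\xi_n,\xi_{n+1},zh_n,zk_{n+1}$. Iteration gives a unique solution, in which $k_n^{(i)}$ and $h_{n+1}^{(i)}$ depend only on $\xi_{n-i},\dots,\xi_{n+i+1}$. Applying $\mathfrak q(\cdot)$ to (2.6) at $z=0$, and to its image under $-\theta$, gives

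$$h_n^{(0)}=H_n^-,\qquad\theta k_n^{(0)}=H_n^+. \tag{2.7}$$

The algebra $\mathfrak g((z))$ is the direct sum of the subalgebras $\mathfrak g[[z]]$ and

$$\mathcal L_-=\{Y\in\mathfrak g[z,z^{-1}]:\ \theta Y(z)=Y(1/z),\ Y(1)=0\}.$$

The latter is spanned by the elements $(z^{-i}-1)Y+(z^i-1)\theta Y$, and is preserved by $L_n^{\pm1}$. Let $\pi_-$ be the projection onto it. For $j\ge1$ put

$$M_n=-\pi_-(\lambda z^{-j}E_n). \tag{2.8}$$

Here $\lambda$ is a real constant. If $\mathfrak g$ is a complex simple algebra we also allow complex $\lambda$. In either case $\theta\lambda=\lambda^*\theta$, where $\lambda^*$ is $\lambda$ or $\bar\lambda$.

The element $L_n^{-1}M_{n+1}-M_n$ lies in $\mathcal L_-$. It is unchanged if $M$ is replaced by the power series $M+\lambda z^{-j}E$. So it has at most a simple pole, with residue $\nu_n\in\mathfrak g_1(\xi_n)$, and it equals $(z^{-1}-1)\nu_n+(z-1)\theta\nu_n$. For the motion $\xi_{n,\tau}=[\nu_n+\theta\nu_n,\xi_n]$, the operator $L_n^{-1}L_{n,\tau}$ is the adjoint action of this same element. The flow $\xi_{n,\tau}=\nu_n$ is thus equivalent to the Lax equation

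$$L_{n,\tau}=(\mathrm{ad}\,M_{n+1})L_n-L_n\,\mathrm{ad}\,M_n. \tag{2.9}$$

The residue $\nu_n$ is the $\mathfrak g_1(\xi_n)$-component of $\lambda E_{n+1}^{(j)}+\sum_{i<j}(1+\theta)\lambda E_{n+1}^{(i)}$. The left side of (2.6) then gives

$$\xi_{n,\tau}=\lambda^*\sum_{i=0}^{j-1}\theta k_n^{(i)}-\lambda\sum_{i=0}^{j-1}\Bigl(h_n-\tfrac z2[h_n,[h_n,k_n]]\Bigr)^{(i)}. \tag{2.10}$$

This depends only on $\xi_{n-j},\dots,\xi_{n+j}$. For $j=1$ it is $\lambda^*H_n^+-\lambda H_n^-$, so $\lambda=1$ gives (1.3).

For a small deviation $d_n$ from a constant state, (2.6) gives $\theta k_n^{(i)}=d_{n+i+1}-d_{n+i}$ and $h_n^{(i)}=d_{n-i-1}-d_{n-i}$. The linearization of (2.10) is therefore

$$d_{n,\tau}=\lambda^*(d_{n+j}-d_n)-\lambda(d_{n-j}-d_n). \tag{2.11}$$

In particular, the flow is non-degenerate of order $j$ when $\lambda\ne0$.

It remains to show that the flows commute. By (2.9), the series $Y_n=E_{n,\tau}-[M_n,E_n]$ satisfies $L_nY_n=Y_{n+1}$. It is tangent to the orbit, so it is a sum of two components in the $\pm1$ eigenspaces of $\mathrm{ad}\,E_n$. By (2.6), $L_n$ changes the lowest power of $z$ in these components by $\pm1$. A shift of $n$ cannot change the lowest power, so both components vanish:

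$$E_{n,\tau}=[M_n,E_n]. \tag{2.12}$$

Now take two flows, with $M=-\pi_-Y$ and $M'=-\pi_-Y'$, where $Y$ and $Y'$ are multiples of $E_n$. Put $\pi_+=1-\pi_-$. Then (2.12) gives

$$M'_\tau-M_{\tau'}-[M,M']=\pi_-\bigl([Y,Y']-[\pi_+Y,\pi_+Y']\bigr)=0. \tag{2.13}$$

Hence the mixed derivatives of $L_n$ agree, and so do those of $\xi_n$.

## §3. Anisotropic Lattice

In this section we give the hierarchy of (1.4) in a form that allows degenerate bilinear forms.

On $\mathbb R^{N+2}$, with forms identified with symmetric matrices, put

$$\Lambda_0=\langle\,,\rangle\oplus(-1),\qquad \Lambda=\Lambda_0-z(K\oplus0),\qquad X_n=((-1)^ns_n,\,1),\qquad c_n=K(s_n,s_n).$$

Then $\Lambda(X_n,X_n)=-zc_n$, and $\Lambda_0(X_n,X_{n+1})=-1-\langle s_n,s_{n+1}\rangle\ne0$. The sign $(-1)^n$ does not spoil shift invariance, because $\mathrm{diag}(-I,1)$ preserves $\Lambda$. The Lax matrix is the reflection

$$R_n=I+\frac{2}{zc_n}X_nX_n^T\Lambda.$$

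Skew matrices form a Lie algebra under the bracket $\Omega\Lambda\Omega'-\Omega'\Lambda\Omega$; an algebra of this kind underlies [12]. Its Laurent series split into two subalgebras: the power series, and the polynomials in $z^{-1}$ without constant term. Let $\pi_-$ project onto the second. With $a\wedge b=ab^T-ba^T$,

$$R_n\Omega R_n^T=\Omega+\frac{2}{zc_n}(\Omega\Lambda X_n)\wedge X_n,\qquad R_n^{-1}R_{n,\tau}=\frac2{zc_n}(X_{n,\tau}\wedge X_n)\Lambda. \tag{3.1}$$

The first formula preserves the image of $\pi_-$, and it sends $X_n\wedge b$ to $-X_n\wedge b$.

Define power series by iterating

$$\alpha_{n+1}=X_n+\frac{zc_n\,\alpha_n}{2\Lambda(X_n,\alpha_n)},\qquad\beta_n=X_n+\frac{zc_n\,\beta_{n+1}}{2\Lambda(X_n,\beta_{n+1})}. \tag{3.2}$$

These relations say that $\alpha_{n+1}=\rho_nR_n\alpha_n$ and $\beta_n=\rho_n'R_n\beta_{n+1}$, with scalars $\rho_n,\rho_n'=O(z)$. Comparing lowest powers in $\Lambda(\alpha_{n+1},\alpha_{n+1})=\rho_n^2\Lambda(\alpha_n,\alpha_n)$ shows that $\alpha_n$ is null, and likewise $\beta_n$. The series $E_n=\alpha_n\wedge\beta_n/\Lambda(\alpha_n,\beta_n)$ satisfies $R_nE_nR_n^T=E_{n+1}$.

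Put $M_n=\pi_-(z^{-j}E_n)$. The pole argument of §2.3 gives

$$R_nM_{n+1}R_n^T-M_n=\frac2{zc_n}\,w_n\wedge X_n,\qquad w_n=-E_{n+1}^{(j)}\Lambda_0X_n. \tag{3.3}$$

Since $\Lambda_0(X_n,w_n)=0$, the equation $X_{n,\tau}=w_n \bmod X_n$ defines a flow on the quadric. By (3.1), its Lax equation is $R_{n,\tau}=M_{n+1}\Lambda R_n-R_nM_n\Lambda$. For $j=1$ we get

$$X_{n,\tau}=\frac{c_n}2\left(\frac{X_{n+1}}{\Lambda_0(X_n,X_{n+1})}-\frac{X_{n-1}}{\Lambda_0(X_n,X_{n-1})}\right)\bmod X_n,$$

which is (1.4) with $\tau=4t$.

The left side of (3.3) involves only $s_{n-j},\dots,s_{n+j}$. At a constant state, a variation $\delta X_{n+j}$ is $\Lambda_0$-orthogonal to every $X_i$. Then (3.2) gives $\delta\beta_{n+1}^{(j-1)}=(-c/4)^{j-1}\delta X_{n+j}$, and (3.3) gives $\delta s_{n,\tau}=(c/4)^j\delta s_{n+j}$. So the $j$-th flow is non-degenerate of order $j$.

To prove commutativity, note that $\alpha_{n,\tau}-M_n\Lambda\alpha_n$ is orthogonal to $\alpha_n$. It therefore equals a multiple of $\alpha_n$ plus a vector $y_n$ orthogonal to both $\alpha_n$ and $\beta_n$. The Lax equation gives $y_{n+1}=\rho_nR_ny_n$. Since $X_n=\beta_n+O(z)$, the matrix $R_n$ does not lower the order of $y_n$ in $z$. Comparing lowest powers gives $y_n=0$. The same argument applies to $\beta_n$. Thus (2.12) holds, and the computation (2.13) applies.

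This proves (3)$\Rightarrow$(2) in Theorem 1. The implication (2)$\Rightarrow$(1) is trivial.

## §4. Classification

In this section we prove (1)$\Rightarrow$(3).

### 4.1 First integrability condition

We derive a matrix form of Yamilov's first condition [2]. Let $f$ be the right side of (1.2) at $n=0$, and let $T$ be the shift. Write $f_*=\sum f_jT^j$ and $G_*=\sum G_jT^j$ for the linearizations. Commutativity of the two flows implies

$$D_tG_*-D_\tau f_*=[f_*,G_*]. \tag{4.1}$$

Put $A(x,y)=\partial_yH(x,y)$, so that $f_1=c(x_0)A(x_0,x_1)$. For matrix functions of finitely many $x_i$, define $\mathcal TW=f_1T(W)f_1^{-1}$. We write $\equiv$ for equality modulo the image of $\mathcal T-1$.

Differentiating with respect to the extreme variables of $W$ gives two facts.

- If $\mathcal TW=W$, then $W$ depends only on $x_0$.
- If $(\mathcal T-1)W$ depends only on $x_{-l},\dots,x_1$ with $l\geq1$, then $W$ depends only on $x_{-l},\dots,x_0$. In that case the mixed derivative of $(\mathcal T-1)W$ in $x_{-l}$ and $x_1$ vanishes.

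Write $G_m=a\,f_1T(f_1)\cdots T^{m-1}(f_1)$. For $m\ge1$, the coefficient of $T^{m+1}$ in (4.1) gives $\mathcal Ta=a$. Hence $a=a(x_0)$ and

$$a(x)A(x,y)=A(x,y)a(y). \tag{4.2}$$

Now let $m\ge2$, and put $G_{m-1}=b\,f_1\cdots T^{m-2}(f_1)$ and $r=D_t(f_1)f_1^{-1}$. The coefficient of $T^m$ gives

$$D_ta+a\sum_{i=0}^{m-1}\mathcal T^ir=(\mathcal T-1)b+f_0a-a\,\mathcal T^mf_0.$$

Multiplication by $a$ on either side preserves $\equiv$. So $\Delta a\equiv-m\,ar$, where $\Delta=D_t-[f_0,\cdot\,]$ is a derivation. Differentiating $\mathcal Ta=a$ in $t$ gives $[r,a]\equiv0$.

By (4.2), all the matrices $a(x)$ are conjugate. Their common minimal polynomial $P$ has simple nonzero roots, by non-degeneracy. Therefore $0=\Delta P(a)\equiv-m\,aP'(a)\,r$, and $aP'(a)$ is invertible with a $\mathcal T$-invariant inverse. We conclude that

$$r\equiv0. \tag{4.3}$$

### 4.2 Jordan structure

For fixed $x$, use $p=H(x,y)$ as a coordinate for $y$, and define

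$$\Phi(x,p)[u]=\partial_xA(x,y)[u]\,A(x,y)^{-1},\qquad\Xi(x,p)[u]=A(y,x)^{-1}\,\partial_xA(y,x)[u].$$

With $x=x_0$, $p=H(x,x_1)$ and $q=H(x,x_{-1})$, applying $\mathcal T^{-1}$ to one term of $r$ gives

$$r\equiv dc[p-q]\,I+c\,\bigl(\Phi(x,p)+\Xi(x,q)\bigr)[p-q]. \tag{4.4}$$

By (4.3), the mixed derivative of the right side in $p$ and $q$ vanishes:

$$(\partial_p\Phi)(u)[v]=(\partial_q\Xi)(v)[u].$$

The left side is independent of $q$ and the right side of $p$. So both equal a matrix $D_x(u,v)$ that depends on neither. Differentiating $A(x,x)=I$ gives $\Phi(x,0)=-\Xi(x,0)$. Thus, for some $\Gamma$,

$$\Phi(x,p)[u]=-\Gamma_x[u]+D_x(p,u),\qquad\Xi(x,q)[u]=\Gamma_x[u]+D_x(u,q). \tag{4.5}$$

The vector $\Xi[u]w$ is symmetric in $u$ and $w$, since it comes from a second derivative of $H$. Hence $\nabla=\partial+\Gamma$ is a torsion-free connection, and $\{u,v,w\}_x=D_x(u,v)w$ is symmetric in $u$ and $w$. Integrating the first relation in (4.5) with respect to $y$, starting from $y=x$, gives the Riccati equation

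$$\nabla_uH=-u+\tfrac12\{H,u,H\},\qquad H(y,y)=0, \tag{4.6}$$

where $\nabla$ acts on the first argument.

The relations (4.5) prescribe both $\partial_xA(x,y)$ and $\partial_yA(x,y)$. With $A=A(x,y)$, equality of the mixed derivatives gives

$$\{w,v,w'\}_x=A\,\{A^{-1}w,\;A(y,x)v,\;A^{-1}w'\}_y. \tag{4.7}$$

Differentiate (4.7) in $y$ along $u$, use (4.5) again, and put $p=H(y,x)$. For all $w,v,w'$ at $y$ we obtain

$$(\nabla_u\{\,\})(w,v,w')+D(u,p)\{w,v,w'\}-\{D(u,p)w,v,w'\}+\{w,D(p,u)v,w'\}-\{w,v,D(u,p)w'\}=0.$$

As $x$ varies, $p$ fills an open set. The part independent of $p$ says that the triple product is parallel. The part linear in $p$ is the Jordan identity (2.1).

Next we differentiate (4.6) once more and compare the terms linear in $H$. This gives the curvature

$$R(u,w)=D(w,u)-D(u,w),$$

which is therefore parallel too.

We use the following theorem of Cartan [13, Ch. VI, Theorem 7.4]. For torsion-free connections with parallel curvature, a linear isomorphism of tangent spaces that preserves the curvature extends to a local affine isomorphism. Thus an isomorphism of triple systems at two base points extends to a local affine map. This map preserves the parallel triple product, and hence the solution $H$ of (4.6). So the triple system determines $H$ up to a point transformation. Conversely, (4.6) shows that $H$ determines the triple system.

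By §2, the function (2.4) satisfies an equation of the form (4.6). For it, $H(0,y)=y$ and $\partial_xH(0,y)[u]=-u+Q(y)u$, so its triple system is $V$ itself. This proves that (1.2) is of type (A) when $c$ is constant. It also proves the last assertion of Theorem 1.

### 4.3 The coefficient $c$

By (4.5), the right side of (4.4) is $Y(x_0,x_1)-Y(x_0,x_{-1})$, where

$$Y(x,y)=dc[p]\,I+c\,D(p,p),\qquad p=H(x,y).$$

It also equals $(\mathcal T-1)W$ for some $W(x_{-1},x_0)$. Separating variables, we find a matrix $\kappa(x)$ such that $Z(x,y)=Y(x,y)+\kappa(x)$ obeys

$$Z(x,y)A(x,y)=A(x,y)Z(y,x). \tag{4.8}$$

Take $x=\gamma(\sigma-\delta/2)$ and $y=\gamma(\sigma+\delta/2)$ on a geodesic with velocity $v$, and use a parallel frame. By (4.5) and (4.6),

$$\frac{dp}{d\delta}=v-\tfrac12\{p,v,p\},\qquad\frac{dA}{d\delta}=-D(p,v)A.$$

So $p=\delta v-\frac16\delta^3\{v,v,v\}+\cdots$ is odd in $\delta$, and $A$ is even. Exchanging $x$ and $y$ reverses $\delta$. The odd part of (4.8) is therefore $Z_{\rm odd}A+AZ_{\rm odd}=0$. Since $A$ is close to $I$, we get $Z_{\rm odd}=0$.

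With primes denoting $d/d\sigma$, the orders $\delta$ and $\delta^3$ give

$$\kappa'=2c'I,\qquad-\tfrac1{48}\kappa'''+\bigl(\tfrac18c'''-\tfrac16dc[\{v,v,v\}]\bigr)I-\tfrac12c'D(v,v)=0.$$

Eliminating $\kappa$, we obtain

$$\bigl(c'''-2\,dc[\{v,v,v\}]\bigr)I=6c'\,D(v,v). \tag{4.9}$$

Suppose that $c$ is not constant. At a point where $dc\neq0$, (4.9) shows that $D(v,v)$ is scalar for generic $v$, and hence for all $v$. By parallelism this holds at every point. Write $D(v,v)=-\frac12\langle v,v\rangle I$. A trilinear map that is symmetric in its outer arguments and skew in its first two vanishes. Hence

$$\{u,v,w\}=-\tfrac12\bigl(\langle u,v\rangle w+\langle w,v\rangle u-\langle u,w\rangle v\bigr). \tag{4.10}$$

Extend $\langle\,,\rangle$ to $\mathbb R\oplus V$ by adding a unit vector. On the quadric $\langle s,s\rangle=1$, let $\nabla$ be differentiation followed by projection along $s$. Put $\mu=1+\langle s,s'\rangle$. The function $H$ in (1.1) has $\langle H,H\rangle=8/\mu-4$, and $\langle u,H\rangle=2\langle u,s'\rangle/\mu$ for $u$ tangent at $s$. Consequently

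$$\nabla_uH=-u+\tfrac14\langle H,H\rangle u-\tfrac12\langle u,H\rangle H.$$

This is (4.6) for the product (4.10). By the uniqueness shown in §4.2, our $H$ is that of (1.1).

Equation (4.9) now reads $c'''+4\langle v,v\rangle c'=0$. The geodesics satisfy $s''=-\langle v,v\rangle s$, so every quadratic form $K(s,s)$ is a solution. A solution is determined by its 2-jet at the base point, and quadratic forms realize all 2-jets. Therefore $c=K(s,s)$, and the lattice is of type (B). Theorem 1 is proved.

### 4.4 Continuum limit

Put $x_n=x(n\epsilon)$ in (A), and let $X$ be the continuous variable. From $H(x,\exp_xw)=w-\frac16\{w,w,w\}+O(w^5)$ we get

$$x_t=2\epsilon\,x_X+\frac{\epsilon^3}3\bigl(\nabla_X^2x_X-\{x_X,x_X,x_X\}\bigr)+O(\epsilon^5). \tag{4.11}$$

The third-order term is the Svinolupov–Sokolov system of $V$ [7]. For the product (4.10) it is the higher HF flow of [1]. Each of these systems thus has exactly one integrable semi-discretization of the form (1.2) with $c=1$.

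## §5. Original Flow

In this section we decide when (A) commutes with a lattice of the original HF type. We assume that $\mathfrak g$ is simple, which covers all indecomposable symmetric R-spaces.

Two standard consequences will be used [8–10]. The form $\mathrm{tr}\,D(u,v)$ is non-degenerate. The matrices commuting with all $D(u,v)$ form the field $\mathbb C$ if $\mathfrak g$ is a complex Lie algebra, and $\mathbb R$ otherwise. We call $V$ *Hermitian* if $\mathfrak g$ is complex and $\theta$ is antilinear.

**Theorem 2.** *Every symmetry of (1.3), degenerate or not, is a finite sum of flows (2.10) and a point symmetry $x_{n,\tau}=G(x_n)$. A symmetry whose linearization at a constant state has $G_j+G_{-j}\neq0$ for some $j\ge1$ exists if and only if $V$ is Hermitian.*

*Proof.* Let $G$ have order $m\ge1$. Differentiating (4.2) in $y$ and using (4.5) gives

$$\nabla_ua+[D(u,H(y,x)),a]=0$$

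for all $x$. So $a$ is parallel and commutes with all $D(u,v)$. By (2.11), a flow (2.10) with $j=m$ has the same $a$ at the base point, and hence everywhere. Subtracting this flow lowers the order. After finitely many steps we have $G=G(x_{-l},\dots,x_0)$.

The coefficient of $T$ in (4.1) now says that $D_\tau(A)A^{-1}\equiv0$, where $A=A(x_0,x_1)$. As in (4.4), this means

$$D(p,G)+D(G,q)\equiv0.$$

If $l\ge1$, the mixed derivative in $x_1$ and $x_{-l}$ gives $D(u,G_{-l}w)=0$ for all $u,w$. The non-degeneracy of the trace form then gives $G_{-l}=0$. Repeating this, we find that $G$ depends only on $x_0$.

Finally, (2.11) shows that the $j$-th flow contributes $\lambda^*-\lambda$ to $G_j+G_{-j}$. This can be nonzero exactly in the Hermitian case. ∎

In the Hermitian case, let $J$ denote multiplication by $i$. The choice $j=1$, $\lambda=-i$ gives

$$x_{n,\tau}=J\bigl[H(x_n,x_{n+1})+H(x_n,x_{n-1})\bigr]. \tag{5.1}$$

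On $S^2$ this is Ishimori's lattice [14]. Its continuum limit $x_\tau=J\nabla_Xx_X$ is the known HF equation on a Hermitian symmetric space [15].

Theorem 2 explains the difference between the two kinds of flow. The higher flows are generated by $\xi_0$, which every triple system provides. The original flow needs a second central element of $\mathfrak g_0$, fixed by $\theta$. For $S^N$ we have $\mathfrak g=\mathfrak{so}(N+1,1)$ and $\mathfrak g_0=\mathbb R\oplus\mathfrak{so}(N)$, and such an element exists only for $N=2$.

The continuous flow of [1] on $S^N$, $N\ge3$, has the same obstruction. Let $G$ be a local symmetry of differential order $m\ge2$ near a constant state. The terms of order $m+2$ in the symmetry equation say that its leading coefficient is parallel along every curve. That coefficient then depends only on $s$ and commutes with the holonomy algebra $\mathfrak{so}(N)$, so it is a constant scalar.

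Average $G$ over the stabilizer $O(N)$ of the constant state. This keeps the leading coefficient and makes $G$ tangent to the great circles through that point. On such a circle the flow is $\varphi_t=\varphi_{XXX}+\frac12\varphi_X^3$. If the restricted symmetry has linear part $\Omega(\partial_X)\varphi$, its quadratic part vanishes, and the symbol of its cubic part is a nonzero constant times

$$\frac{k_1k_2k_3\,[\Omega(k_1+k_2+k_3)-\Omega(k_1)-\Omega(k_2)-\Omega(k_3)]}{(k_1+k_2)(k_2+k_3)(k_1+k_3)}.$$

This is a polynomial only if $\Omega$ is odd. Hence $m$ is odd, and no second-order flow commutes with the higher HF flow on $S^N$ for $N\ge3$.

## §6. Concluding Remarks

We have determined all integrable lattices of the form (1.2). Those with constant $c$ correspond one-to-one to Jordan triple systems. A variable $c$ is possible only on quadrics, including degenerate ones, and it must be a quadratic form. The proof shows that the single condition (4.3) already implies a Lax pair and a full hierarchy. For simple $\mathfrak g$, the original HF flow accompanies the higher flows precisely in the Hermitian case.

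The classification is local near constant states and relies on the scalar dispersion in (1.2). Lattices with matrix dispersion, or with interaction between $x_{n+1}$ and $x_{n-1}$, remain to be classified. The results of §5 concern flows that commute with the higher HF flow. They do not exclude unrelated second-order systems, and the original WKI equation has not been treated here.
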